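# Pair supersolid of the extended Bose-Hubbard model on the triangular lattice: existence proof and exact pairing threshold at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three-body constrained bosons on the triangular lattice, with atom hopping $t$, pair hopping $t_p$, on-site repulsion $U$ and large nearest-neighbor repulsion $V$, have a pair supersolid ground state. Three-sublattice order and a pair condensate coexist in the thermodynamic limit, while the one-body density matrix decays exponentially. Neither $t$ nor $U$ is treated as a perturbation. The lightly doped solid of filling $2/3$ is a pair supersolid if $U+6t<6t_p$, and an atomic supersolid if the inequality is reversed and $t>0$. For the solid of filling $4/3$ the threshold is $U+12t=6t_p$. The proof combines a local energy inequality with a second-moment estimate for world lines.

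## I. Introduction

Strong three-body loss keeps cold atoms in an optical lattice from occupying a site more than twice. This allows pairs to condense without a condensate of single atoms [1]. A pair supersolid (PSS) is such a state with crystalline order as well. Zhang, Wang and Guo [2] looked for it on the triangular lattice in the model

$$
H=-\mu\sum_x n_x+\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y-\sum_{\langle xy\rangle}\big(t\,a_x^\dagger a_y+t_p\,a_x^{\dagger2}a_y^2+\text{h.c.}\big),\tag{1}
$$

with $n_x\le2$. Their quantum Monte Carlo simulations show a PSS at $t=0$ and weak $U$. A later Gutzwiller calculation [3] found that it survives a small $t$.

At $t=U=0$ the pairs behave as hard-core bosons. Their supersolid is well established numerically [4], and near the solids it has been described as a condensate of defects on a honeycomb lattice [5]. This evidence is numerical or approximate. Reflection positivity, the standard tool for proving condensation on a lattice [6], does not apply to Eq. (1). Recent proofs of continuous symmetry breaking concern the three-dimensional dilute gas [7] and the half-filled Hubbard model [8].

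We prove that the PSS exists in model (1). We also determine exactly, at strong coupling, how much $t$ and $U$ it tolerates where it emerges from the solids.

Several ideas are borrowed. Averaging trajectory replacements over random routes and bounding a second moment is the strategy of Ref. [7], with antecedents in Ref. [9]. Our routes are unpredictable paths [10], with detours given by Lipschitz percolation [11]. The dilute-gas energy bounds follow Ref. [12]. The additional difficulties here are two dimensions, a crystal that fluctuates and can form domain walls, and the competition between atoms and pairs.

Section II treats the classical limit and identifies the threshold. Section III introduces the observables and the world lines. The theorem is stated and proved in Sec. IV, and Sec. V concludes.

## II. Classical limit

Let $t,t_p,U\ge0$. As in Ref. [2], SI and SIII are the solids $(0,0,2)$ and $(0,2,2)$. Put $\sigma_x=\pm(n_x-1)$ and $h=\pm(\mu-6V-U/2)$, with the upper sign for SI, and write the values of $\sigma_x$ as $+,0,-$. Either solid is then the *crystal* with $+$ on one sublattice and $-$ on the remaining honeycomb. Its three translates are labeled by a *phase* $P\in\mathbb Z_3$.

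A triangle is *admissible* if it contains both $+$ and $-$. Up to a constant, the diagonal part of $H$ is

$$
VD+\epsilon_pN_p+\epsilon_sN_s,\qquad \epsilon_p=-2h,\quad \epsilon_s=-h-U/2 .
$$

Here $N_s$ counts the $0$ sites, and

$$
D=\tfrac12\sum_\triangle(1+\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1),\qquad N_p=\tfrac16\sum_\triangle(\#\{+\text{ in }\triangle\}-1).
$$

Admissible triangles contribute zero to $D$, and all others at least $1/2$.

The hopping terms generate the following *moves* on a bond.

| Move | Amplitude |
|---|---|
| exchange $+$ and $-$ | $2t_p$ |
| exchange $0$ and $-$ | $t_-=t$ (SI), $2t$ (SIII) |
| exchange $+$ and $0$ | $t_+=2t$ (SI), $t$ (SIII) |
| $(+,-)\leftrightarrow(0,0)$ | $\sqrt2\,t$ |

At large $V$, a $+$ on the honeycomb has band bottom $\epsilon_p-6t_p$, and a $0$ has band bottom $\epsilon_s-3t_-$. Since $\epsilon_p=2\epsilon_s+U$, the sign of $U+6t_--6t_p$ decides which reaches zero first. We fix $\mu$ just beyond that point by a small $\delta>0$.

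- **Pair case:** $U+6t_-<6t_p$ and $\epsilon_p=6t_p-\delta$. A *carrier* is a $+$ on the honeycomb.
- **Atom case:** $U+6t_->6t_p$, $t>0$ and $\epsilon_s=3t_--\delta$. A *carrier* is a $0$ on the honeycomb.

For SI this means $\mu=6V+U/2-3t_p+\delta/2$ or $\mu=6V-3t+\delta$, respectively. The hopping amplitude of a carrier is our unit of energy.

Let $3\beta$ and $\epsilon_0$ be the values of $\epsilon_p$ and $\epsilon_s$ at $\delta=0$. Since $t_+\le2t_-$, we have $\beta\ge t_+$ in both cases, and

$$
\beta=2t_p,\ \ \epsilon_0>3t_-\quad\text{(pair case)},\qquad \beta>2t_p,\ \ \epsilon_0=3t_-\quad\text{(atom case)}.\tag{2}
$$

## III. Method and observables

The system is a rhombus of $N=L^2$ sites. Sites outside it are frozen in the crystal of phase $0$. Let $E_0$ be the lowest eigenvalue of $H$ over all particle numbers. We consider ground states with nonnegative amplitudes $\psi_X$ in the occupation basis. They always exist. For $t>0$, the Perron–Frobenius theorem shows that every ground state of definite particle number is of this kind, up to a phase.

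Solid order is measured by $S(\mathbf Q)/N=\langle|N^{-1}\sum_xn_xe^{i\mathbf Q\cdot x}|^2\rangle$ at $\mathbf Q=(4\pi/3,0)$. Condensation is measured by $N^{-2}\sum_{x,y}\langle b_x^\dagger b_y\rangle$, where $b=a^2$ in the pair case and $b=a$ in the atom case.

**Scales.** We assume $V\ge\delta^{-6}$ and put

$$
\Lambda=\ln(1/\delta),\qquad \ell=\delta^{-1/2},\qquad R=K\ell,\qquad \tau=\kappa/\delta .
$$

We choose $K$ large, then $\kappa$ small, then $\delta$ small, and finally $L$ large. Constants $C,c$ may depend on $t,t_p,U$, and on $K$ once it is fixed. They do not depend on $\kappa$ before Sec. IV F. The symbol $o(1)$ refers to $\delta\to0$ and is uniform in $V$ and $L$. Distances are graph distances.

Divide the rhombus into $M\times M$ *blocks* with sides between $R-1$ and $R+1$. For a block $z$, let $z^*$ be the set of sites within $20R$ of it.

**Free carriers and the core.** There is a *free carrier* at $x$, written $\nu_x=1$, if the configuration within distance 10 of $x$ is a crystal with one carrier, at $x$. Let $X^\circ$ be $X$ with its free carriers removed. The *core* is the set of vertices of the triangles of $X^\circ$ that are not of type $(+,-,-)$. It contains domain walls, virtual excitations, colliding carriers and defects of the other species.

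Adding or removing a free carrier changes neither the core nor the other free carriers. A move is *quiet* if it is a hop of a carrier that is free before and after. Otherwise it is *loud*. A loud move has core within distance $C$, before or after it, and changes $X^\circ$ only within distance $C$.

**World lines.** Expanding $G=e^{-\tau(H-E_0)}$ in the hopping amplitudes $T_{XY}$ gives a positive weight $w(d\omega)$ on histories $\omega$. Let $G[\Psi]$ be the matrix obtained by inserting a function $\Psi$ of the history. For a diagonal function $F$, and a possibly time-dependent function $g$ of the moves,

$$
\big\|G[e^{\int F\,ds+\sum g}]\big\|\le e^{\tau\Omega},\qquad 
\Omega=\sup\Big\{\langle E_0-H+F\rangle+\sum_{X,Y}T_{XY}(e^{g}-1)\psi_X\psi_Y\Big\}.\tag{3}
$$

The supremum is over times and nonnegative unit vectors. This follows by differentiating the squared norm of the evolving vector.

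A *line* is a trajectory of a free carrier. A piece of line of duration $s$ contributes a separate factor to $w$. That factor is $e^{\delta s}$ times the law of the honeycomb random walk with rate one per bond.

We use the standard estimates for the kernel $p_s$ of this walk [13]. One has $p_s\le C/s$. Also, $p_s(x,y)$ equals its Gaussian approximation up to a factor $1+o(1)$, uniformly for $|x-y|\le s^{3/5}$ as $s\to\infty$.

## IV. Results

**Theorem.** *Fix $t,t_p,U\ge0$ in the pair case or the atom case, for SI or SIII. There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, $V\ge\delta^{-6}$ and all large $L$, every nonnegative ground state of (1) satisfies:*

1. *$S(\mathbf Q)/N=4/9+o(1)$.*
2. *$N^{-2}\sum_{x,y}\langle b_x^\dagger b_y\rangle\ge c_\delta>0$.*
3. *In the pair case, $\langle a_x^\dagger a_y\rangle\le C_\delta e^{-|x-y|/C_\delta}$.*

*The constants are independent of $L$ and $V$.*

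Thus for every large $V$ there is an interval of $\mu$ in which the ground state is a PSS in the pair case, and an atomic supersolid in the atom case.

### A. Energy of the core

In Secs. IV A and IV B, $\psi$ is any nonnegative unit vector.

Call a move *resonant* if the ten triangles touching its bond are admissible before and after it. A resonant move is an exchange. The five other neighbors of each of its two sites alternate between $+$ and $-$, because a triangle that is admissible for two values at one vertex has $+$ and $-$ at the others.

A $+$ site is a *star* if it has exactly three $+$ neighbors, at mutual angles of $120^\circ$. It is a *bend* if it has exactly two, at $120^\circ$. By alternation there are three kinds of resonant move:

- A star moves into one of the three gaps between its $+$ neighbors. Charge half the amplitude to each of the two $++$ bonds bordering that gap.
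- A bend moves to the site opposite its $120^\circ$ gap. Charge half the amplitude to each of its two $++$ bonds.
- A $0$ exchanges with one of its three $-$ neighbors. Charge the amplitude to the $0$ site.

Suppose that $k$ is a $+$ neighbor of a star $i$, and that $k$ has another $+$ neighbor at $120^\circ$ from $i$. Then the move of $i$ into the gap on that side is *blocked*, since alternation fails around the gap. Hence, if both ends of a $++$ bond charge it, each does so only once. Every such bond is therefore charged at most twice.

By (2), the *deficit* $\beta-(\text{charge})$ of a $++$ bond is nonnegative. So is the deficit $\epsilon_0-(\text{charge})$ of a $0$ site.

For a move $X\to Y$, put $\lambda_{XY}=V^{-1/2}$ if the ten triangles are all admissible in $X$ but not in $Y$. Put $\lambda_{XY}=V^{1/2}$ in the reverse case, and $\lambda_{XY}=1$ otherwise. Define

$$
q_{XY}=T_{XY}\big(\lambda_{XY}^{1/2}\psi_X-\lambda_{YX}^{1/2}\psi_Y\big)^2 .
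$$

The number of $++$ bonds equals $3N_p$, up to $O(1)$ per inadmissible triangle. Completing the squares therefore gives

$$
\langle H\rangle=\sum_{\{X,Y\}}q_{XY}+\Big\langle\sum_x(W_x-W'_x)-\delta\hat N\Big\rangle.\tag{4}
$$

Here $W_x\ge0$ consists of the deficits at $x$, with bond deficits shared equally, and a term between $cV$ and $CV$ for each inadmissible triangle at $x$. The remainder satisfies $0\le W_x'\le CV^{-1/2}\le C\delta^3$. The operator $\hat N$ is $N_p+N_s/2$ or $N_s+2N_p$. It counts one per free carrier and $O(1)$ per core site.

For weights $\theta_x(X)\ge0$, put

$$
\mathcal E[\theta]=\sum_{\{X,Y\}}\theta_{XY}\,q_{XY}+\Big\langle\sum_x\theta_xW_x\Big\rangle,
$$

where $\theta_{XY}$ is the largest weight on the bond of the move in $X$ or $Y$. A weight is *slow* if it depends on $X$ only through the core, changes by at most a factor $e^{1/\ell}$ across a bond, and changes by at most a factor 2 under a move. Finally, let

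$$
m_x=W_x+1\{x\text{ is in the core}\}+1\{\text{a loud resonant move is possible at }x\}.
$$

**Lemma 1.** *For slow $\theta$, $\langle\sum_x\theta_xm_x\rangle\le C\mathcal E[\theta]$.*

*Proof.* We claim that if $x$ is in the core, then at most $C$ resonant moves near $x$ lead to a configuration with $W_y\ge c$ for some $y$ within distance $C$.

Suppose not. Then in all these configurations, near $x$, every triangle is admissible and every $++$ bond is charged twice. By the blocking rule, every bend can move, and its $+$ neighbors are stars or bends.

Suppose a bend $k$ is adjacent to a star $i$. It blocks one move of $i$. The other two must be resonant, or a bond bordering the blocked gap would be charged at most once. These two moves border a bond $(i,k')$, so $k'$ has no $+$ neighbor at $120^\circ$ from $i$. Now move $k$. The neighbors of $k'$ are unchanged and $i$ becomes a bend. Thus $(i,k')$ is charged at most once, a contradiction.

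So a bend $k$ has a bend $i$ as a neighbor, whose other $+$ neighbor $k'$ is also a bend. Move $k$. Its new position is adjacent to neither $i$ nor $k'$. Then $i$ has one $+$ neighbor and $k'$ is still a bend, so $(i,k')$ is again charged at most once. Hence there are no bends.

Two stars cannot be adjacent, since neither would charge their bond. Replacing all stars and $0$ sites by $-$ therefore leaves only triangles of type $(+,-,-)$. Near $x$, the configuration is thus a crystal with stars and $0$ sites on its honeycomb. By (2), only carriers can have zero deficit.

If two carriers are within distance 10, move one toward the other. They cannot become adjacent, so some hop fails to be resonant, which gives a deficit. All carriers near $x$ are therefore free, and $x$ is not in the core. This proves the claim.

Along the resulting path $X_0,\dots,X_k$ we have $\psi_{X_0}^2\le C(\psi_{X_k}^2+\sum_iq_{X_iX_{i+1}})$. On summing over $x$ and $X_0$, each term is used at most $C$ times, with comparable weights. A loud resonant move needs at most one extra step. ∎

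For a nonresonant move, $2\psi_X\psi_Y\le\lambda_{XY}\psi_X^2+\lambda_{YX}\psi_Y^2$. Lemma 1 therefore also gives

$$
\sum_{\rm loud}\theta_{XY}T_{XY}\psi_X\psi_Y\le C\mathcal E[\theta]+C\delta^3\Big\langle\sum_x\theta_x\Big\rangle.\tag{5}
$$

A free carrier is *$r$-crowded*, written $\nu_x^{(r)}=1$, if another lies within distance $r$.

**Lemma 2.** *For slow $\theta$ and $20\le r\le\ell$, $\langle\sum_x\theta_x\nu_x^{(r)}\rangle\le Cr^2\Lambda\,\mathcal E[\theta]$.*

*Proof.* Cover each of the three honeycombs by rhombic patches of side $O(r)$ with bounded overlap, so that every ball of radius $r+2$ is covered by one patch. Fix a patch and a configuration $X$. Let $f(x)=\psi_{X+x}$ if a free carrier can be added at $x$ on this honeycomb, and $f(x)=0$ otherwise.

If an added carrier is crowded, $f$ vanishes somewhere in its patch, next to the other carrier. The effective resistance between two sites of a patch is at most $C\ln r$. Hence $\sum f^2\le Cr^2\ln r\sum|\nabla f|^2$.

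Each gradient term is either $q_{XY}$ for a quiet move, or at most $Cm_x\psi_{X+x}^2$. The latter case arises when the hop is loud or would leave the system. Sum over $X$ and the patches, and apply Lemma 1. ∎

Uncrowded carriers are more than $r$ apart. Taking $r^2=c\eta/(\delta\Lambda)$ gives, for any $\eta>0$ and any set $B$,

$$
\delta\Big\langle\sum_{x\in B}\theta_x\nu_x\Big\rangle\le\eta\,\mathcal E[\theta]+C_\eta\delta^2\Lambda\Big\langle\sum_{{\rm dist}(x,B)\le\ell}\theta_x\Big\rangle.\tag{6}
$$

### B. Local energy inequality

The next estimate has no error term proportional to the volume of the system.

**Lemma 3.** *Let $K$ be large, let $S$ be a union of $|S|$ blocks, and put $\theta^S_x=e^{-{\rm dist}(x,S)/\ell}$. Then*

$$
\langle H\rangle-E_0\ge c\,\mathcal E[\theta^S]+c\,\delta\Lambda|S|-C\delta\Big\langle\sum_{x\in S}\nu_x\Big\rangle,\tag{7}
$$

$$
\langle H\rangle-E_0\ge c\,\mathcal E[\theta^S]-C\delta\Lambda|S|.\tag{8}
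$$

*Proof.* We erase the configuration around $S$, insert a trial state, and compare the result with $E_0$.

*Trial state.* Place $k=\lfloor c_1\delta\Lambda R^2\rfloor$ carriers on a honeycomb in one block, with wave function $\prod_ig(x_i)\prod_{i<j}f(|x_i-x_j|)$. Here $g$ is a normalized smooth bump vanishing within distance 10 of the edge. The function $f$ is zero up to distance 5 and rises logarithmically to one at distance $\sqrt\ell$.

The squared norm is $1-O(k^2\ell/R^2)$, and $\sum|\nabla f|^2\le C/\Lambda$. The energy in (4) from these carriers and their hops is therefore at most

$$
-\delta k+\frac{Ck}{R^2}+\frac{Ck^2}{R^2\Lambda}+\frac{Ck^3\ell}{R^4}\le-c\,\delta^2\Lambda R^2 ,
$$

for small $c_1$ and all large $K$.

*Erasure.* Give a bond length zero if both ends lie within distance 20 of the core, and length one otherwise. Let $d_x(X)$ be the resulting distance from $S$. A move changes $d$ by at most $C$, so $\Theta=e^{-d/\ell}$ is slow.

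Fix $u\ge0$ and a large constant $A$. Put $I=\{d\le u+\ell/A\}$, and let $O$ be its complement in the infinite lattice. Every bond between $O$ and $I$ is at distance at least 20 from the core, so $X^\circ$ has a definite phase $P$ there.

Assign the increment $P$ to each bond directed from $O$ to $I$, and zero to bonds within either set. The increments sum to zero around every triangle. They are therefore the gradient of a function $\alpha$ with values in $\mathbb Z_3=\{0,\pm1\}$, which we can take to vanish outside the system.

Let $e$ be a unit vector whose translation raises the phase by one. Construct a random configuration $X'$ as follows.

1. On each component of $O$, translate $X^\circ$ by $\alpha e$. On $I$, put the crystal of phase $\alpha$. The two agree near every interface.
2. Keep each free carrier of $X$ independently with probability $\chi_x^2$. Here $\chi$ rises linearly in $d$ from zero at $u$ to one at $u+\ell/A$. Translate a kept carrier by the vector in $\{0,\pm e\}$ that takes its old crystal to the new one.
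3. In each block of $S$, sample the trial state on the honeycomb of the new crystal.

Defects next to the boundary are not translated, since $\alpha$ and the phase vanish there. So $X'$ obeys the boundary condition.

*Comparison.* Draw $X$ from $\psi^2$, and let $\psi'$ be the square root of the law of $X'$. Call a move *deep* if $d\ge u+\ell/A+100$ on its bond, before and after.

Deep moves, quiet hops of kept carriers, and hops of trial carriers leave $I$, $\alpha$ and $\chi$ unchanged. Each induces a move of $X'$ with the same amplitude. For a given move $X'\to Y'$, this pairs outcomes leading to $X'$ injectively with outcomes leading to $Y'$. By Cauchy–Schwarz, $\psi'_{X'}\psi'_{Y'}$ is at least the sum, over these pairs, of the geometric mean of the two probabilities.

Insert this bound in (4) for $\psi'$, and put $B=\{u-C\le d\le u+\ell/A+C\}$. The contributions are as follows.

- Deep moves, and sites beyond $B$, contribute as they do for $\psi$.
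- Any other quiet hop contributes $(\chi_x\psi_X-\chi_y\psi_Y)^2\le2q_{XY}+CA^2\delta\,\psi_X^2$. This vanishes outside $B$.
- All other terms at kept carriers and kept core are bounded by $C\langle\sum_Bm_x\rangle$.
- Nonresonant moves and $W'$ cost $C\delta^3$ per remaining site.
- Erasing a carrier or a core site costs at most $C\delta$ through $\hat N$.

Consequently

$$
E_0\le\langle H\rangle-\mathcal E[1_{d\le u}]+C\mathcal E[1_B]+C\Big\langle\sum_Bm_x\Big\rangle+C_A\delta\Big\langle\sum_{d_x\le u+\ell/A+C}(\nu_x+m_x+\delta^2)\Big\rangle-c\,\delta^2\Lambda R^2|S|.
$$

*Average.* Let $u$ be exponential with mean $\ell$. Then $d_x\le u$ has probability $\Theta_x$, while $x\in B$ has probability at most $C\Theta_x/A$. For large $A$, Lemma 1 gives

$$
\langle H\rangle-E_0\ge\tfrac12\mathcal E[\Theta]-C\delta\Big\langle\sum_x\Theta_x(\nu_x+\delta^2)\Big\rangle+c\,\delta^2\Lambda R^2|S|.
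$$

The last zero-length bond on a shortest path to $x$ shows that

$$
\theta_x^S\le\Theta_x\le\theta^S_x+C\sum_{y\in\rm core}\Theta_ye^{-|x-y|/\ell}.
$$

By Lemma 1, $\langle\sum_x(\Theta_x-\theta^S_x)\rangle\le C\ell^2\mathcal E[\Theta]$.

Apply (6) to the complement of $S$. The carriers outside $S$ cost at most $(C\eta+C_\eta\delta\Lambda)\mathcal E[\Theta]+C_\eta\delta^2\Lambda R\ell|S|$. This is absorbed for small $\eta$ and large $K=R/\ell$, as is the $\delta^3$ term. This proves (7). Applying (6) to $S$ gives (8). ∎

### C. Typical world lines

*Slab* $j$ is the time interval $[j\tau,(j+1)\tau]$, and a *cell* $(z,j)$ is a block in a slab. Bisect each slab repeatedly into *elementary intervals* of length $\tau_1\asymp\tau\Lambda^{-10}$.

For a path $\gamma$, consider the probability that an independent walk comes within distance 12 of $\gamma$ at some common time. Let $v(\gamma)$ be its sum over all starting sites on the three honeycombs. This quantity is subadditive in time.

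A path is *$a$-regular* if:

- it moves at most $a(\Lambda\sqrt s+\Lambda^2)$ in any time span $s$;
- its part in each elementary interval has $v\le aC_0\tau_1/\Lambda$.

For suitable $C_0$, a walk of duration at most $\tau$ is 1-regular except with probability $Ce^{-c\Lambda^2}$. The displacement condition follows from Bernstein's inequality.

For the second condition, take a piece of duration $y=\sqrt{\tau_1}$. Summed over starting sites, the expected time that two walks spend within distance 12 during $[0,2y]$ is at most $Cy$. After one meeting in $[0,y]$, it is at least $c\ln y$. Thus $\mathbb Ev\le Cy/\Lambda$. Also $v\le C(y+\#\text{jumps})$, so $\mathbb Ee^{v/y}\le1+C/\Lambda$. The exponential Chebyshev inequality over the $O(y)$ pieces of an elementary interval gives failure probability $e^{-y/\Lambda}$.

A line is *fast* if it moves at least $2^{-i/4}R/100$ over some dyadic interval of length $2^{-i}\tau\ge\tau_1$. Every interval is a union of at most two dyadic intervals of each length and two remainders. So a 3-regular line that is not fast moves at most $R/4$ within a slab.

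Put $r_0=\ell\Lambda^{-3/4}$. A cell is *good* if the following hold during its slab. Only moves, sites and pieces of lines in $z^*$ are counted.

- **(a)** The number of loud moves plus the time integral of the number of core sites is at most $C_1\kappa\Lambda$.
- **(b)** The time-averaged number of free carriers in $z$ is at least $c_0\Lambda$.
- **(c)** For each $r=2^ir_0\le\ell$, $i\ge0$, the time-averaged number of $r$-crowded carriers is at most $C_1\Lambda^2r^2/\ell^2$.
- **(d)** At each multiple of $\tau_1$ there are at most $C_1\Lambda$ free carriers.
- **(e)** At most $\kappa\Lambda$ lines are fast.
- **(f)** All lines are 3-regular, and all but at most $\kappa\Lambda$ are 1-regular.

Otherwise the cell is *bad*. It is *flawed* if some line is not 1-regular, or if one of (a)–(e) fails when its bound is tightened by a factor 2.

A bad cell remains flawed after a bounded number of lines spanning the slab are added or removed, provided the removed lines are 3-regular. Indeed, the count in (a) does not change. All other counts change by $O(1)$, while their thresholds diverge.

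**Lemma 4.** *There are $c_0,C_1$, independent of small $\kappa$, and $\varepsilon=o(1)$, such that for every set $S$ of cells in a slab*

$$
\|G[\text{all cells of }S\text{ are flawed}]\|\le\varepsilon^{|S|}.
$$

*Proof.* It suffices to treat each condition separately, since some condition fails in at least $|S|/6$ cells. Note that $\theta^S\ge c$ within $22R$ of $S$.

(a) In (3), take $F$ to be $c$ times the number of core sites in the regions $z^*$, and $g=c$ on loud moves there. By Lemma 1, (5) and (8), $\Omega\le C\delta\Lambda|S|$. Chebyshev's inequality gives the bound $e^{-\kappa\Lambda|S|}$ for large $C_1$.

(b) Take $F=-C\delta\sum_S\nu_x$. By (7), $\Omega\le-c\delta\Lambda|S|$. This gives $e^{-c\kappa\Lambda|S|}$ for small $c_0$.

(c) For fixed $r$, take $F=c(r^2\Lambda)^{-1}\sum\theta_x^S\nu_x^{(r)}$. Lemma 2 and (8) give $e^{-\kappa\Lambda|S|}$. There are $O(\ln\Lambda)$ values of $r$, so the bound per cell is $C\ln\Lambda\,e^{-c\kappa\Lambda/\ln\Lambda}=o(1)$.

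(d) Let $N_z=\sum_x\nu_x\max\{0,1-{\rm dist}(x,z^*)/R\}$, and fix a time $s_z$ for each cell. Summation by parts gives

$$
N_z(s_z)=\tau^{-1}\int N_z\,ds+\sum_{\rm moves}h_z(s)\,\Delta N_z,\qquad |h_z|\le1 .
$$

Use $F=\delta\sum N_z$ and $g=\kappa\sum h_z\Delta N_z$. On loud moves $|g|\le C\kappa$. On quiet moves $g$ is antisymmetric and $O(1/R)$, so it enters (3) as $\cosh g-1\le C\delta$. By (5), (6) and (8), $\Omega\le C\delta\Lambda|S|$. This gives $e^{-\kappa\Lambda|S|}$, which outweighs the $(C\Lambda^{10})^{|S|}$ choices of times.

For (e) and (f), pass to a fixed fraction of $S$ whose regions $z^*$ are well separated.

(e) We may assume (d). The operator that removes one free carrier anywhere in $z^*$, restricted to at most $C_1\Lambda$ of them, has squared norm at most $CR^2\Lambda$ by Schur's test.

Mark a fast piece and integrate it out. This inserts that operator and its adjoint between propagators of norm at most one. The kernel of the piece is at most $C2^i\tau^{-1}\exp(-c2^{i/2}/\kappa)$. Summing over dyadic intervals, each marked piece costs at most $\Lambda e^{-c/\kappa}$.

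Now mark $k$ pieces on distinct lines in each cell. There are at least $(\kappa\Lambda/4)^k$ ways to do so. The bound per cell is thus $(4e^{-c/\kappa}/\kappa)^k\le2^{-k}$. Since $k$ is any fixed integer, this is $o(1)$.

(f) An irregularity is exhibited by a piece of line between two times, each a multiple of $\tau_1$ or the time of a nearby move. Mark these moves and integrate out the piece. The inserted operators have norm at most $C$. The sums over their positions and times cost $e^{C\Lambda}$, and the piece has weight at most $Ce^{-c\Lambda^2}$. ∎

Operator norms are submultiplicative, so the same bound holds for cells in different slabs.

### D. Solid order and absence of atomic coherence

From now on $\psi$ is a ground state. Histories with weight $w$, and a factor $\psi$ at both time ends, have a probability law $\mathbb P$.

*Proof of statement 1.* In a good cell, (a) gives a time at which $z^*$ has no core. At that time $X^\circ$ is a single crystal there. Its phase cannot change within the slab, since that needs $cR^2$ loud moves. By (a) and (d), the initial configuration in $z$ differs from this crystal at $O(\Lambda)$ sites.

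Adjacent good cells have the same phase, and good cells at the boundary have phase $0$. A cell that is not good with phase $0$ is therefore bad, or enclosed by a circuit of bad cells in which diagonal steps are allowed. By Lemma 4 this has probability at most $\sum_{k\ge1}(C\varepsilon)^k=o(1)$.

The expected fraction of sites that differ from the boundary crystal is thus $o(1)$. That crystal has $S(\mathbf Q)/N\to4/9$. ∎

*Proof of statement 3.* Let $|x-y|\ge100R$, and expand $\langle\psi|G^na_x^\dagger a_yG^n|\psi\rangle$ with $n\ge|x-y|$.

A single-atom hop flips the parity of both its sites, and a pair hop flips neither. So singly occupied time segments and single-atom hops form a graph whose only odd vertices are $(x,0)$, $(y,0)$ and points at the time ends. A chain in this graph joins $(x,0)$ to one of the others.

In the pair case, singly occupied sites belong to the core and single-atom hops are loud. From any cell $(z,j)$ that it meets, the chain either leaves $z^*$ or extends for a time $\tau$. Since $R,\tau\gg\Lambda$, condition (a) fails in $(z,j)$ or $(z,j\pm1)$.

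A connected set of $k\ge c|x-y|/R$ cells therefore forces at least $k/3$ flawed cells. By Lemma 4 the total weight is at most $2\sum_k(C\varepsilon^{1/3})^k$, which decays exponentially in $|x-y|$. ∎

### E. Removing one carrier

Use the time window $[-M\tau,M\tau]$, and ignore slabs outside it. A *route* for $\omega$ is a sequence of blocks $z_j$, $|j|\le M$, such that:

- each $z_j$ is at least $M/10$ blocks from the boundary;
- successive blocks differ by at most 2 in each coordinate;
- the cells $(z_j,j-1)$ and $(z_j,j)$ are good.

Let $\mathcal L_j$ be the set of lines that span slabs $j-1$ and $j$, are 1-regular in each, and stay within $R$ of $z_j$. Let $\mathcal T_j\subset\mathcal L_j$ consist of those that are $r_0$-crowded for a time at most $\tau\Lambda^{-1/4}$ in each slab.

Choose *tags* $\gamma_j\in\mathcal T_j$ successively and uniformly, each different from the preceding one. Let $\pi_j(\omega)$ be the probability of the $j$th choice.

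In slab $j$, measure time from the start of the slab. Choose $s\in[0,\tau/3]$ and $s'\in[2\tau/3,\tau]$ uniformly, and draw a random-walk bridge from $\gamma_{j+1}(s)$ to $\gamma_j(s')$. Both tags are on the same honeycomb, by (a).

Delete $\gamma_j$ on $[0,s']$ and $\gamma_{j+1}$ on $[s,\tau]$, and insert the bridge. The two tags are thereby replaced by one *spliced line* $g_j$.

We condition the times and the bridge on *success*. This means that the bridge is 1-regular, stays within $10R$ of $z_j$, and is a free carrier throughout. Let $Z_j(\omega)$ be the probability of success. The spliced line is then 3-regular.

The slabs fit together into a history $\omega'$ with one carrier fewer. At time $j\tau$ it lacks exactly the carrier at $x_j=\gamma_j(j\tau)$.

**Lemma 5.** *For small $\kappa$:*

1. *$|\mathcal T_j|\ge c\Lambda$ and $|\mathcal L_j|\le(1+o(1))|\mathcal T_j|$.*
2. *$Z_j\ge1/2$ for every choice of tags.*
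3. *Removing one other line from $\omega$ increases $Z_j$ by $o(1)$.*

*Proof.* By (b), at some time $z_j$ contains $c_0\Lambda$ free carriers. Follow them through both slabs. By (a), (e) and (f), all but $C\kappa\Lambda$ belong to $\mathcal L_j$. By (c), at most $C\Lambda^{3/4}$ members of $\mathcal L_j$ are not in $\mathcal T_j$. This proves the first part.

The bridge is irregular with probability $o(1)$, since its law is at most $C_\kappa\tau$ times that of a walk. It leaves the allowed region with probability at most $Ce^{-c/\kappa}+o(1)$. It remains to bound the probability that it comes within distance 12 of the core or of another carrier.

Let $y$ be the time to the nearer end of the bridge, and put $y_0=\tau\Lambda^{-4}$. For all but a fraction $o(1)$ of the choices of $s,s'$, the tags are not $r_0$-crowded at these times, and no loud move occurs in $z_j^*$ within $2y_0$ of them. There is then no core nearby during those periods, by (a). Regular paths move $O(\Lambda\sqrt{y_0})\ll r_0$ in that time. So no collision occurs for $y\le2y_0$.

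For $y\ge y_0$, the Gaussian approximation bounds the distribution of the bridge by

$$
(C/y)\exp(-c|x-\bar x|^2/y),\tag{9}
$$

where $\bar x$ is the linear interpolation of its endpoints. The same bound, multiplied by the free-walk law, holds for a regular portion of the bridge over an elementary interval. Indeed, the displacement of that portion is $O(\Lambda\sqrt{\tau_1})\ll\sqrt{y_0}$.

Within an elementary interval, every core site and every line that does not span the interval is within $C\Lambda\sqrt{\tau_1}$ of a loud move in that interval. By (a) and (9), the probability of meeting any of these is at most $C\Lambda\cdot\Lambda^2\tau_1/y_0=o(1)$.

A line spanning the interval is met with probability at most $C\tau_1/\Lambda$ times (9) at its position. For one line the total is at most $C\Lambda^{-1}\int_{y_0}^\tau dy/y=o(1)$. This proves the third part.

The sum of (9) over carriers that are not $r$-crowded is at most $C(r^{-2}+y^{-1})$. Averaged over $s,s'$, the number of crowded ones is at most $C\Lambda^2r^2/\ell^2$, by (c). Choose $r^2\asymp\max(r_0^2,\ell\sqrt y/\Lambda)$. The collision probability is then at most

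$$
\frac C\Lambda\int_{y_0}^\tau\Big(\frac1{r^2}+\frac{1+\Lambda^2r^2/\ell^2}{y}\Big)dy\le C\int_0^\tau\frac{dy}{\ell\sqrt y}+o(1)\le C\sqrt\kappa+o(1).
$$

This proves the second part. ∎

### F. Condensation

We now fix $\kappa$. We shall show that, after averaging over routes, the law of $\omega'$ has a bounded second moment relative to an ordinary world-line measure. The reason is that two removals far from each other can be undone together. This gives a legal history with one carrier more, whose weight is controlled by $\|G\|\le1$.

**Random routes.** Fix a block $z_0$ in the central third of the system. Let $\xi$ and $\xi_{m,k}$ be independent and uniform on $[-1,1]^2$. For $j\ge0$ put

$$
\Gamma_j=z_0+\Big\lfloor\frac1{100}\sum_{i=0}^{j-1}\Big(\xi+\sum_{m\ge0}2^{-m/4}\xi_{m,\lfloor i/2^m\rfloor}\Big)\Big\rfloor .
$$

Use an independent copy for $j<0$. The speed in each coordinate is below $1/10$. Because of $\xi$, each value of $\Gamma_{\pm M}$ has probability at most $C/M^2$.

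Given the variables used before time $i$, the position $\Gamma_{i+k}$ contains an independent term that is uniform on a square of side at least $ck^{3/4}$. Each of its values thus has conditional probability at most $Ck^{-3/2}$.

Let $\tilde\Gamma$ be an independent copy, and put $\Delta_j=|\Gamma_j-\tilde\Gamma_j|$. Expanding the product and summing over successive gaps gives, for small $\varepsilon'$,

$$
\mathbb E\prod_{j=0}^M(1+3\varepsilon'e^{-\Delta_j})\le(1+3\varepsilon')\sum_{n\ge0}\Big(C\varepsilon'\sum_{k\ge1}k^{-3/2}\Big)^n\le2 .\tag{10}
$$

Call $(j,y)$, with $y\ge0$, *closed* if the block $\Gamma_j+(y,0)$ is bad in slab $j-1$ or $j$. A *ladder* is a self-avoiding sequence of pairs $(j,y)$, $y\ge0$, starting at height zero. Its allowed steps are $(j,y)\to(j\pm1,y-1)$ and, from a closed point, $(j,y)\to(j,y+1)$.

At least half the steps of a ladder go up. A ladder with $k$ steps therefore uses at least $k/4$ distinct bad cells.

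Let $f_j(\omega)$ be the greatest height that a ladder reaches at time $j$. Then $|f_{j+1}-f_j|\le1$, and $(j,f_j)$ is not closed. We discard $(\omega,\Gamma)$ unless $f_0=f_{\pm M}=0$ and $\max f\le M/10$. By Lemma 4, the discarded probability is below $1/2$.

Otherwise $z_j=\Gamma_j+(f_j,0)$ is a route, and we remove a carrier along it. Let $Q$ be the resulting measure on histories $\omega'$, averaged over $\Gamma$. Its mass is at least $1/2$.

**Reference measure.** Put $\phi_X^2=M^{-2}\sum_x\psi_{X+x}^2$, summed over the positions at which the added carrier is free. Then $\|\phi\|\le CR$. Let $w_\phi$ be $w$ with a factor $\phi$ at both time ends.

**Lemma 6.** *$\int(dQ/dw_\phi)^2\,dw_\phi\le C_\delta$.*

*Proof.* *Step 1: the density.* To recover $\omega$ from $\omega'$ in slab $j$, one specifies $g_j$, the times $s,s'$ and the two deleted pieces. Let $\mathcal R_j$ be the product of counting measure on $g_j$, the uniform law of the times, the free-walk weights of the two pieces, and

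$$
e^{\delta\tau}/p_{s'-s}\big(g_j(s),g_j(s')\big).
$$

The factorization of line weights gives

$$
\frac{dQ}{dw}(\omega')=\mathbb E_\Gamma\sum_f\int\psi_{\omega(-M\tau)}\,\psi_{\omega(M\tau)}\prod_j\pi_j(\omega)\prod_j\frac{d\mathcal R_j}{Z_j(\omega)} .\tag{11}
$$

The integral is restricted to choices that are valid for the reconstructed $\omega$, with $f=f(\omega)$. Square (11), and mark the second copy with tildes.

*Step 2: the hybrid history.* Call $j$ *near* if $|z_j-\tilde z_j|\le100$. Slab $j$ is a *clash* if $g_j=\tilde g_j$, or if deleted pieces of different copies come within distance 10 at the same time. A clash can occur only at a near time.

In a slab without a clash, undo both removals. All four tags are then free. Indeed, $g_j$ is a line of $\tilde\omega$ and $\tilde g_j$ is a line of $\omega$, so only deleted pieces could collide. In a clash slab, keep $\omega'$. Call the resulting collection of slab histories $\eta$.

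In a slab without a clash, $w(d\omega')\,d\mathcal R_j\,d\tilde{\mathcal R}_j$ equals $w(d\eta)$ times counting measure on the tags, times the unconditioned laws of the times and bridges. Both bridges are successful in $\eta$.

If $j$ is not near, $\pi_j$ and $Z_j$ have the same values in $\omega$ and $\eta$. At a near time with no adjacent clash, $\eta$ differs from $\omega$ in each slab by removing $\tilde g$ and adding two lines. Lemma 5 gives

$$
\pi_j(\omega)\le\frac{1+o(1)}{|\mathcal L_j(\eta)|},\qquad\frac1{Z_j(\omega)}\le\frac{1+o(1)}{Z_j(\eta)} .\tag{12}
$$

The second bound only requires that slab $j$ is not a clash. The same statements hold for the other copy.

*Step 3: dependence of the routes.* Every cell that is bad in $\omega$, $\tilde\omega$ or $\eta$ is flawed in $\eta$, by the observation before Lemma 4.

Call $j$ *disturbed* if $f_j(\omega)\ne f_j(\eta)$, or $\tilde f_j(\tilde\omega)\ne\tilde f_j(\eta)$, or $j$ is near and $f_j+\tilde f_j>0$. We claim that there is then a ladder over $\Gamma$ or $\tilde\Gamma$, with $k\ge1$ steps, such that:

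- its cells are flawed in $\eta$;
- it lies within time $Ck$ of $j$;
- $\Delta_j,f_j,\tilde f_j\le Ck$.

In the third case, take the longer of the ladders attaining $f_j$ and $\tilde f_j$. In the first case, the ladder attaining the larger of the two values uses a cell whose status differs in $\omega$ and $\eta$. Such a cell is within $C$ blocks of $\tilde z_i$ at its time $i$. Take the longer of this ladder and the one attaining $\tilde f_i$. The bounds follow because $\Gamma$, $\tilde\Gamma$, $f$ and $\tilde f$ have bounded steps. The second case is symmetric.

By the Vitali covering lemma, choose disjoint intervals $[j-Ck,j+Ck]$ whose triples cover all disturbed times. Specify these intervals, their ladders and flawed cells, and the values of $f,\tilde f$ on the triples. For given $j$ and $k$ there are at most $C^k$ choices. Specify also the set of clashes.

Outside the triples, both routes are determined by $\eta$. A near time there has $f_j=\tilde f_j=0$ and $\Delta_j\le100$.

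*Step 4: operator bounds.* Fix these data. Cut the time axis at its two ends and at both ends of each clash. At a cut, use the variables $(\omega'(j\tau),x_j,\tilde x_j)$. Each tag position ranges over a specified region of $O(R^2)$ sites, containing $O(\Lambda)$ free carriers. Bound $\pi_j\tilde\pi_j$ by $C\Lambda^{-2}$, and give a factor $C/\Lambda$ to each side.

Consider a stretch between cuts with no clash. Apply (12) and sum over bridges and interior tags, with $\eta$ fixed. These sums are at most one, apart from a factor $1+o(1)$ per near time. What remains is a product of propagators $G$ for $\eta$, restricted by the specified flaws.

At each end of the stretch, the map $(X,x,\tilde x)\mapsto X+x+\tilde x$ is at most $C\Lambda^2$ to one. Its norm $C\Lambda$ cancels the factor $C/\Lambda$. By Lemma 4, the stretch has norm at most $C$, times $1+o(1)$ per near time, times $\varepsilon$ per specified flaw.

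Consider a clash. Given $x_j$ and $x_{j+1}$, the mass of $\mathcal R_j$ is at most $C\Lambda/R^2$. Indeed, there are $O(\Lambda)$ choices of $g_j$, and all three walk kernels are of order $R^{-2}$. The kernel of the slab is therefore bounded by the restricted $G$ for $\omega'$, times

$$
CR^{-4}\big[\Lambda^{-1}+\zeta(x_j,\tilde x_j,x_{j+1},\tilde x_{j+1})\big].\tag{13}
$$

The first term accounts for $g_j=\tilde g_j$. The function $\zeta\le1$ is the collision probability of the deleted pieces, regarded as independent bridges, averaged over the times and maximized over $g_j,\tilde g_j$.

Fix $a>0$. The four times lie within $a\tau$ of each other or of the slab ends with probability $O(a)$. A fraction $O(a^2)$ of the arguments of $\zeta$ have $|x_j-\tilde x_j|\le aR$ or $|x_{j+1}-\tilde x_{j+1}|\le aR$.

In all remaining cases, the rescaled pieces converge to independent planar Brownian bridges whose space-time endpoints are separated. Almost surely these never meet at equal times. By compactness of the set of endpoints, the collision probability tends to zero uniformly. Since $a$ is arbitrary, (13) has Hilbert–Schmidt norm $o(1)$.

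A clash thus costs $o(1)$, times $\varepsilon$ per specified flaw. This absorbs the constant $C$ of the following stretch.

*Step 5: summation.* The vectors at the two time ends are

$$
u_\pm(X,x,\tilde x)=\frac{\psi_{X+x}\,\psi_{X+\tilde x}}{\phi_X}\,1\{x\in\Gamma_{\pm M}^*,\ \tilde x\in\tilde\Gamma_{\pm M}^*\}.
$$

The bound $C/M^2$ on the law of $\Gamma_{\pm M}$ gives $\mathbb E\|u_\pm\|^2\le C\|\phi\|^2$.

Sum over the data of Step 3. Each time $j$ contributes at most

$$
1+o(1)\,1\{\Delta_j\le100\}+\sum_{k\ge\max(1,\Delta_j/C)}(C\varepsilon^{1/4})^k\le1+\varepsilon'e^{-\Delta_j},
$$

with $\varepsilon'=o(1)$. Therefore

$$
\int\Big(\frac{dQ}{dw_\phi}\Big)^2dw_\phi\le C\,\mathbb E\Big[\|u_-\|\,\|u_+\|\prod_j(1+\varepsilon'e^{-\Delta_j})\Big].
$$

The two time halves are independent. Cauchy–Schwarz and (10) bound the right side by $C\|\phi\|^2\le CR^2$. ∎

*Proof of statement 2.* Put $\Phi=G^M\phi$. This vector does not depend on $z_0$, and $\|\Phi\|\le CR$. The time-zero marginal of $w_\phi$ is $\Phi^2$. If $Q_0$ is that of $Q$, then Lemma 6 and Cauchy–Schwarz give $\sum Q_0^2/\Phi^2\le C_\delta$. Hölder's inequality gives

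$$
\tfrac12\le\sum Q_0\le\Big(\sum Q_0^2/\Phi^2\Big)^{1/3}\Big(\sum\sqrt{Q_0}\,\Phi\Big)^{2/3}.
$$

For SI, $b_x$ removes a carrier with matrix element at least one. Hence $\sqrt{Q_0}\le\sum_{x\in z_0^*}b_x\psi$ componentwise, and

$$
\sum_{x\in z_0^*}\langle\Phi|b_x|\psi\rangle\ge c_\delta .
$$

Sum over the $cM^2$ central blocks. All terms are nonnegative, and each site is counted at most $C$ times. It follows that $\|\sum_xb_x\psi\|\ge c_\delta N$.

For SIII the same argument applies to $b_x^\dagger$. The two squared norms differ by $O(N)$. ∎

## V. Conclusion

Model (1) has a pair supersolid ground state in the thermodynamic limit, including at nonzero atom hopping and on-site repulsion. At strong coupling, the lightly doped solids are classified as follows.

| Doped solid | Pair supersolid | Atomic supersolid ($t>0$) |
|---|---|---|
| SI, filling $2/3$ | $U+6t<6t_p$ | $U+6t>6t_p$ |
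| SIII, filling $4/3$ | $U+12t<6t_p$ | $U+12t>6t_p$ |

In this regime, the weak on-site repulsion of Ref. [2] is thus measured against $6t_p$ rather than $V$. At $U=0$ the PSS next to SI survives for every $t<t_p$. For $6t_p-12t<U<6t_p-6t$, one set of couplings gives a PSS next to SI and an atomic supersolid next to SIII.

The theorem concerns large $V$ and small doping, and gives no practical value of $\delta_0$. It does not reach unit filling or the moderate couplings simulated in Ref. [2]. It establishes off-diagonal long-range order with crystalline boundary conditions, rather than a winding-number stiffness on a torus. Those extensions, and the nature of the transition between the two supersolids, are not settled here.

## References

[1] A. J. Daley, J. M. Taylor, S. Diehl, M. Baranov, and P. Zoller, Phys. Rev. Lett. **102**, 040402 (2009); L. Bonnes and S. Wessel, Phys. Rev. Lett. **106**, 185302 (2011).

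[2] W. Zhang, Y. Wang, and W. Guo, arXiv:1208.6506.

[3] Y. Wang, W. Zhang, H. Shao, and W. Guo, arXiv:1302.1376.

[4] S. Wessel and M. Troyer, Phys. Rev. Lett. **95**, 127205 (2005); D. Heidarian and K. Damle, *ibid.* **95**, 127206 (2005); R. G. Melko *et al.*, *ibid.* **95**, 127207 (2005); M. Boninsegni and N. Prokof'ev, *ibid.* **95**, 237204 (2005).

[5] X.-F. Zhang, R. Dillenschneider, Y. Yu, and S. Eggert, arXiv:1106.0006.

[6] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[7] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[8] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[9] Y. Peres and A. Sly, arXiv:1409.4490; E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[10] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, *ibid.* **26**, 1212 (1998).

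[11] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).

[12] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[13] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chap. 2. The honeycomb estimates follow by taking steps in pairs and conditioning on the number of jumps.
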